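\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\SSS}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\pip}{\pi_{\mathcal P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of R\'ev\'esz's $\pi/2$ oscillation theorem for Beurling primes, and of its sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\'ev\'esz proved that a non-real zero $\rho_0$ of a Beurling zeta function forces the remainder $\psi(x)-x$ to reach the size $(\pi/2-\ve)x^{\Re\rho_0}/|\rho_0|$ in explicitly given intervals, and that $\pi/2$ is best possible. We give short, self-contained proofs of both results.

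Without localization, the lower bound takes a few lines. The effective version follows from Cauchy's coefficient inequality, applied to a product of rotated copies of the zeta function. It needs no information on the other zeros and no estimate of $\zeta'/\zeta$ in the critical strip.

For the extremal example, two moment computations replace the earlier construction of a special sine polynomial and the random approximation theorem of Broucke and Vindas.
\end{abstract}

\section{Introduction}

Let $\G$ be an arithmetical semigroup \cite{Knopf}. Thus $\G$ is the free commutative monoid on a countable set $\PP$ of \emph{primes}, with a multiplicative norm such that $|p|>1$ for $p\in\PP$ and
$$
\N(x):=\#\{g\in\G:\ |g|\le x\}
$$
is finite for each $x$.

\begin{definition}
$\G$ satisfies \emph{Axiom A}, with constants $A,\kappa>0$ and $0<\theta<1$, if $\R(x):=\N(x)-\kappa(x-1)$ obeys $|\R(x)|\le Ax^\theta$ for all $x\ge1$.
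\end{definition}

Under this axiom $\zeta(s):=\sum_g|g|^{-s}=\prod_p(1-|p|^{-s})^{-1}$ continues meromorphically to $\sigma:=\Re s>\theta$. We study the remainder term
$$
\Delta(x):=\psi(x)-x,\qquad \psi(x):=\sum_{p\in\PP,\ n\ge1,\ |p|^n\le x}\log|p|.
$$

For the ordinary primes, Littlewood \cite{Lit} asked what explicit lower bound for $|\Delta|$ follows from a single zero $\rho_0=\beta_0+i\gamma_0$. Tur\'an \cite{Tur} gave the first answer, using power sums. Pintz \cite{Pintz} obtained $(1-\ve)x^{\beta_0}/|\rho_0|$, and R\'ev\'esz \cite{RevAA} raised the constant from $1$ to $\pi/2$. A smaller bound in shorter intervals is due to Schlage-Puchta \cite{SP}. In \cite{Rev}, R\'ev\'esz settled the question for Beurling systems by the following two theorems.

\begin{theorem}\label{th:osc}
Suppose that $\G$ satisfies Axiom A and that $\zeta(\rho_0)=0$, where $\rho_0=\beta_0+i\gamma_0$ and $\beta_0>\theta$. Then
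$$
\limsup_{x\to\infty}\frac{|\Delta(x)|}{x^{\beta_0}/|\rho_0|}\ge
\begin{cases}\pi/2&\text{if }\gamma_0\ne0,\\ 1&\text{if }\gamma_0=0.\end{cases}
$$
\end{theorem}

\begin{theorem}\label{th:sharp}
Let $1/2<r<\beta_0<1$, $0<\ve\le1$ and $\gamma_0\ge12/\ve$. There is an arithmetical semigroup which satisfies Axiom A with $\theta=r$ and with no smaller $\theta$, whose zeta function vanishes at $\rho_0=\beta_0+i\gamma_0$, and for which
$|\Delta(x)|\le(\pi/2+\ve)x^{\beta_0}/|\rho_0|$ for all large $x$.
\end{theorem}

In \cite{Rev}, Theorem \ref{th:sharp} is stated for some $\gamma_0$, and Theorem \ref{th:osc} is proved in an effective form, uniform in $\G$ and $\rho_0$. We recover that form in full as Corollary \ref{cor:Rev}.

The original proof of the lower bound follows \cite{Pintz,RevAA}. A Gaussian mean of $\Delta$ is converted into a sum over zeros, to which a variant of Cassels' power sum theorem \cite{Cas} is applied. The conversion requires zero counting, a contour avoiding the zeros, and bounds for $\zeta'/\zeta$ along it, all taken from \cite{RevMP}. Our main observation is that the conversion can be skipped: the positivity argument behind Cassels' theorem applies directly to a bounded analytic function (Lemma \ref{l:coeff}). We keep the plan of estimating one weighted mean in two ways, and, as in R\'ev\'esz's work, the constant comes from the mean value of $|\cos|$. Detecting zeros by high derivatives of $\zeta'/\zeta$ is a device of Tur\'an; see \cite[\S6]{Bom}.

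The original proof of Theorem \ref{th:sharp} quotes two substantial results. One is the existence of a certain sine polynomial, found by a probabilistic argument in \cite{RevAA}. The other is the approximation theorem of Broucke and Vindas \cite{BV}, which refines \cite{DMV,Zhang} and bounds exponential sums over random primes uniformly in two variables. The later, streamlined construction of Broucke, Debruyne and R\'ev\'esz \cite{BDR} also rests on that theorem. We use the random primes of \cite{BV} and a rational model for $\zeta$ as in \cite{BDR}, but we only need to bound one expectation at each point $s$ separately.

No result of the papers cited above is assumed in the proofs.

\section{Two auxiliary lemmas}

The first lemma combines the positivity argument just mentioned with Graeffe's product over roots of unity.

\begin{lemma}\label{l:coeff}
Let $g$ be analytic on $|z|\le R$, with $g(0)=1$ and $|g|\le M$. Write $zg'(z)/g(z)=\sum_{k\ge1}b_kz^k$ near $0$. Then for all positive integers $H$ and $N$,
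$$
\min_{1\le\nu\le N}\Re b_{\nu H}\le\frac N2\left(\frac{M^2}{R^N}\right)^H.
$$
\end{lemma}

\begin{proof}
We may assume that $\Re b_{\nu H}\ge0$ for $1\le\nu\le N$. Since $\log g(z)=\sum b_kz^k/k$, near $0$ we have
$$
G(z):=\prod_{\omega^H=1}g(\omega z)\,\overline{g(\omega\bar z)}
=\exp\Big(\sum_{\nu\ge1}\frac{2\Re b_{\nu H}}{\nu}z^{\nu H}\Big).
$$
On expanding the exponential, every contribution to the coefficient of $z^{NH}$ is nonnegative, and one of them is $2\Re b_{NH}/N$. But $G$ is analytic and bounded by $M^{2H}$ on $|z|\le R$. By Cauchy's inequality, that coefficient is at most $M^{2H}R^{-NH}$.
\end{proof}

Our weights will be the gamma densities $w_k(t):=3^kt^{k-1}e^{-3t}/(k-1)!$ on $(0,\infty)$. They satisfy $w_j*w_k=w_{j+k}$ and
\begin{equation}\label{eq:w}
\int_0^\infty w_k(t)e^{-st}dt=\Big(1+\frac s3\Big)^{-k}\quad(\sigma>-3),\qquad
\sum_{k\ge1}w_k(t)z^k=3ze^{-3t(1-z)}.
\end{equation}

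\begin{lemma}\label{l:mean}
Let $\rho=\beta+i\gamma$ with $\gamma\ne0$, and put $v_k:=(\rho+3)w_k-3w_{k-1}$. If $k\ge22$ is even and $h$ is a real measurable function with $|h|\le K$, then
$$
\left|\int_0^\infty h(t)e^{-i\gamma t}v_k(t)\,dt\right|\le\frac2\pi K|\rho|\exp\Big(\frac{20}{k\gamma^2}\Big).
$$
\end{lemma}

\begin{proof}
Write $k=2j$. As $v_k=v_j*w_j$, the integral equals
$$
\int_0^\infty v_j(u)e^{-i\gamma u}\left(\int_0^\infty h(t+u)e^{-i\gamma t}w_j(t)\,dt\right)du.
$$
Rotate the inner integral onto the real axis. Since $h$ is real, its modulus is at most $K\int_0^\infty|\cos(\gamma t+\alpha)|w_j(t)dt$ for some real $\alpha$. In the Fourier series $|\cos y|=\frac2\pi(1+\sum_{n\ge1}c_n\cos2ny)$ we have $\sum|c_n|=\sum 2/(4n^2-1)=1$. So \eqref{eq:w} and Bernoulli's inequality give
$$
\int_0^\infty|\cos(\gamma t+\alpha)|w_j(t)\,dt
\le\frac2\pi\Big(1+\Big(1+\frac{4\gamma^2}9\Big)^{-j/2}\Big)
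\le\frac2\pi\Big(1+\frac9{k\gamma^2}\Big).
$$
For the outer integral, note that $v_j(u)=(\rho+3-(j-1)/u)\,w_j(u)$. With respect to the density $w_j$, the function $(j-1)/u$ has mean $3$ and variance $9/(j-2)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:vnorm}
\int_0^\infty|v_j(u)|\,du\le\Big(|\rho|^2+\frac9{j-2}\Big)^{1/2}\le|\rho|\Big(1+\frac{11}{k|\rho|^2}\Big).
\end{equation}
Multiplying the two bounds proves the lemma.
\end{proof}

\section{Elementary facts on the Beurling $\zeta$ function, and the proof of Theorem \ref{th:osc}}

Assume Axiom A and put $B:=A+\kappa$. Then $\N(x)\le Bx$ for $x\ge1$, so $B\ge1$. Partial summation gives
\begin{equation}\label{eq:cont}
Z(s):=(s-1)\zeta(s)=\kappa+s(s-1)\int_1^\infty\R(x)x^{-s-1}dx,
\end{equation}
which is analytic for $\sigma>\theta$. By the Euler product there are no zeros with $\sigma>1$, and $|1/\zeta(s)|\le\zeta(3)\le3B/2$ for $\sigma\ge3$. Hence
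\begin{equation}\label{eq:Zbounds}
|Z(s)|\le\kappa+\frac{A|s||s-1|}{\sigma-\theta}\quad(\sigma>\theta),\qquad
|Z(s)|\ge\frac1B\quad(\sigma\ge3).
\end{equation}
From $0\le\psi(x)\le\N(x)\log x$ we get the crude bound
\begin{equation}\label{eq:crude}
|\Delta(e^t)|\le Be^{2t}\qquad(t\ge0).
\end{equation}
Finally, the identity $-\zeta'(s)/\zeta(s)=s\int_0^\infty\psi(e^t)e^{-st}dt$ can be written as
\begin{equation}\label{eq:D}
-\frac{Z'}{Z}(s)=1+sD(s),\qquad D(s):=\int_0^\infty\Delta(e^t)e^{-st}dt\qquad(\sigma>2).
\end{equation}

Theorem \ref{th:osc} now follows by an Abelian argument of the classical Phragm\'en--Schmidt type (cf.\ \cite[Ch.~V]{Ing}), provided that we take real parts before absolute values.

\begin{proof}[Proof of Theorem \ref{th:osc}]
Suppose that $|\Delta(x)|\le Kx^{\beta_0}$ for all large $x$. Then the integral $D(s)$ converges and is analytic for $\sigma>\beta_0$, and \eqref{eq:D} holds there by continuation. As $\delta\to0+$, it follows that $-\rho_0\delta D(\rho_0+\delta)$ tends to the multiplicity of $\rho_0$. Any bounded range of $t$ contributes only $O(\delta)$ to this expression. Taking real parts, we obtain
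$$
1\le K|\rho_0|\lim_{\delta\to0+}\delta\int_0^\infty|\cos(\gamma_0t-\arg\rho_0)|\,e^{-\delta t}dt.
$$
The limit is the mean value of the periodic factor, which is $2/\pi$ if $\gamma_0\ne0$ and $1$ if $\gamma_0=0$.
\end{proof}

\section{Effective oscillation due to a given zero, Part I\\ A weighted mean and its upper estimate}\label{sec:upper}

We now localize the large values. By symmetry, a non-real zero may be taken in the upper half-plane.

\begin{theorem}\label{th:eff}
Assume Axiom A, and let $\zeta(\rho_0)=0$, where $\rho_0=\beta_0+i\gamma_0$, $\beta_0>\theta$ and $\gamma_0>0$. Put
$$
\eta:=\beta_0-\theta,\qquad\lambda:=\log\frac{B(\gamma_0+5)}{\eta}.
$$
If $Y\ge\max(8,B,|\rho_0|)$ and $I:=[Y,Y^{10^4\lambda/\eta}]$, then
$$
K:=\sup_{x\in I}\frac{|\Delta(x)|}{x^{\beta_0}}\ge\frac{\pi}{2|\rho_0|}\Big(1-\frac2Y-\frac1{\gamma_0^2\log Y}\Big).
$$
\end{theorem}

This contains the effective theorem of \cite{Rev}, with explicit values for its two constants.

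\begin{corollary}\label{cor:Rev}
With $\rho_0$ and $\eta$ as above, put $A_9:=\log B$ and $A_{10}:=10^4(2+\log B)$. If $0<\ve<0.1$ and
$$
\log Y>\max\Big\{\frac{5\log(1/\eta)}{\eta},\ \frac{\log(8/\ve)}{\eta},\ \frac{40}{\ve^2\gamma_0^4},\ \log|\rho_0|,\ A_9\Big\},
$$
then $|\Delta(x)|>(\pi/2-\ve)x^{\beta_0}/|\rho_0|$ for some $x\in[Y,Y^{A_{10}\log(\gamma_0+5)/\eta^2}]$.
\end{corollary}

\begin{proof}
Since $\eta<1$, we have $Y>8/\ve$. Thus Theorem \ref{th:eff} applies, and $2/Y<\ve/4$. Also $\log^2Y>\log Y>40/(\ve^2\gamma_0^4)$, whence $1/(\gamma_0^2\log Y)<\ve/6$. It remains to note that $\frac\pi2(\frac14+\frac16)<1$ and $\lambda\le(2+\log B)\log(\gamma_0+5)/\eta$.
\end{proof}

\noindent{\bf Plan of the proof of Theorem \ref{th:eff}.} With $v_k$ formed from $\rho=\rho_0$, we consider
$$
U_k:=\int_0^\infty\Delta(e^t)e^{-\rho_0t}v_k(t)\,dt.
$$
Lemma \ref{l:mean} bounds $|U_k|$ by about $\frac2\pi K|\rho_0|$. On the other hand, the numbers $1+U_k$ are Taylor coefficients of a logarithmic derivative. Lemma \ref{l:coeff} will therefore give a $k$ for which $|U_k|$ is at least about $1$.

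\medskip
Put $L:=\log Y>2$, and note that $e^\lambda>5$. Choose an even integer $H$ with $20L\le H\le21L$, and set $N:=\lceil77\lambda/\eta\rceil\le78\lambda/\eta$. We use only the indices
\begin{equation}\label{eq:k}
k\in\{H,2H,\dots,NH\}.
\end{equation}
For these, $[e^L,e^{6k}]\subset I$, because $6\cdot21\cdot78<10^4$.

Apply Lemma \ref{l:mean} with $h(t):=\Delta(e^t)e^{-\beta_0t}$ on $[L,6k]$ and $h(t):=0$ elsewhere. As $k\ge20L$, the range $[L,6k]$ contributes at most $\frac2\pi K|\rho_0|e^{1/(\gamma_0^2L)}$ to $|U_k|$.

Outside this range, $e^{2t}\le e^{8L-6t}+e^{5t/2-3k}$. So for $j\in\{k-1,k\}$, formula \eqref{eq:w} gives
$$
\int_{(0,\infty)\setminus[L,6k]}e^{2t}w_j(t)\,dt\le Y^83^{-j}+e^{-3k}6^j\le4Y^8e^{-k}\le4Y^{-12}.
$$
By \eqref{eq:crude}, the remaining part of $U_k$ has modulus at most $4B(|\rho_0|+6)Y^{-12}\le1/Y$. Thus for every $k$ in \eqref{eq:k},
\begin{equation}\label{eq:upper}
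|U_k|\le\frac2\pi K|\rho_0|\,e^{1/(\gamma_0^2L)}+\frac1Y.
\end{equation}

\section{Effective oscillation due to a given zero, Part II\\ Lower estimate from Cauchy's inequality}\label{sec:lower}

Define
$$
g(z):=\frac{Z(\rho_0+3-3z)}{(1-z)\,Z(\rho_0+3)},\qquad R:=1+\frac\eta6.
$$
For $|z|\le R$, the point $s=\rho_0+3-3z$ satisfies $\sigma\ge\theta+\eta/2$ and $|s|,|s-1|\le2(\gamma_0+5)$. Since $Z(\rho_0)=0$, the function $g$ is analytic on this disc, and $g(0)=1$. On its boundary $|1-z|\ge\eta/6$. Hence \eqref{eq:Zbounds} and the maximum principle give
$$
|g(z)|\le\frac{8B(\gamma_0+5)^2}{\eta}\cdot\frac{6B}{\eta}=48e^{2\lambda}\le e^{5\lambda}=:M\qquad(|z|\le R).
$$

For $|z|<1/3$, formula \eqref{eq:D} yields
$$
\frac{zg'(z)}{g(z)}=\frac z{1-z}+3z+(\rho_0+3-3z)\int_0^\infty\Delta(e^t)e^{-\rho_0t}\,3ze^{-3t(1-z)}dt.
$$
Insert the series from \eqref{eq:w} and integrate termwise, as \eqref{eq:crude} permits. The coefficient of $z^k$ is then
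$$
b_k=1+U_k\qquad(k\ge2).
$$

Since $\log R\ge\eta/7$, we have $M^2R^{-N}\le e^{-\lambda}$. Also $N/2\le39\lambda/\eta\le e^{5\lambda}$. Lemma \ref{l:coeff} therefore provides an index $k$ in \eqref{eq:k} with
$$
1+\Re U_k\le e^{(5-H)\lambda}\le\frac1Y.
$$
For this index $|U_k|\ge1-1/Y$. Comparing with \eqref{eq:upper}, we obtain
$$
\frac2\pi K|\rho_0|\ge\Big(1-\frac2Y\Big)e^{-1/(\gamma_0^2L)}\ge1-\frac2Y-\frac1{\gamma_0^2L}.
$$
This proves Theorem \ref{th:eff}.\qed

\section{Towards sharpness: a sine polynomial of small norm}

For large $\gamma_0$, a pair of zeros $\beta_0\pm in\gamma_0$ contributes about $-2x^{\beta_0}\sin(n\gamma_0\log x)/(n\gamma_0)$ to $\Delta(x)$. Summing over all odd $n$ would give a square wave of height $\frac\pi2x^{\beta_0}/\gamma_0$. R\'ev\'esz \cite{RevAA} found that a suitable finite selection of terms does almost as well.

Our selection is random, like his. Taking the probabilities from the Abel means reduces the proof to one second moment. The squaring step in it is familiar from Wiener's construction of Brownian motion; see \cite[\S1.5]{IM}.

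\begin{lemma}\label{l:sine}
For each $\ve>0$ there is a finite set $\A$ of odd positive integers, with $1\in\A$, such that $S(y):=2\sum_{n\in\A}n^{-1}\sin ny$ satisfies $\|S\|_\infty\le\pi/2+\ve$.
\end{lemma}

\begin{proof}
Let $0<\delta<1$ and $q:=1-\delta$. Put each odd $n$ into $\A$ independently with probability $q^n$. Then $\A$ is almost surely finite, and
$$
\EE S(y)=2\sum_{n\text{ odd}}\frac{q^n\sin ny}{n}=\arg\frac{1+qe^{iy}}{1-qe^{iy}}\in\Big(-\frac\pi2,\frac\pi2\Big).
$$
Set $X_n:=({\bf 1}_{n\in\A}-q^n)/n$ for odd $n$, and $X_n:=0$ for even $n$. Then $\|S\|_\infty\le\pi/2+2W$, where $W:=\sup_y|\sum_nX_ne^{iny}|$. Squaring gives
$$
W^2\le\sum_nX_n^2+2\sum_{h\ge1}\Big|\sum_nX_nX_{n+h}\Big|.
$$
We have $\EE X_n^2\le q^n(1-q^n)/n^2\le\delta q^n/n$, so $\sum_n\EE X_n^2\le V:=\delta\log(1/\delta)$. The $X_n$ are independent with mean zero. Hence for fixed $h\ge1$ the products $X_nX_{n+h}$ are orthogonal, and their sum has second moment at most $V\delta q^h/h$. Therefore
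$$
\EE W^2\le V+2\sqrt{V\delta}\int_0^\infty\frac{e^{-\delta u/2}}{\sqrt u}\,du=V+2\sqrt{2\pi V}.
$$
This tends to $0$ with $\delta$. So, with probability tending to $1$, both $W\le\ve/2$ and $1\in\A$.
\end{proof}

\section{A Beurling system with prescribed zeros}

Fix $1/2<r<1$ and a finite multiset $\SSS$ in the strip $r<\sigma<1$, invariant under conjugation. We construct a system with these zeros. Implied constants may depend on the system.

\medskip\noindent{\bf The continuous model.} Consider the real function
$$
f(x):=(x-1)+(x^r-1)-\sum_{\rho\in\SSS}(x^\rho-1)+m(\sqrt x-1).
$$
For $m=0$, the quotient $f(x)/(\sqrt x-1)$ has a finite limit at $1$ and tends to $+\infty$ with $x$, so it is bounded below. We may thus fix a positive integer $m$ for which $f>0$ on $(1,\infty)$. Put
$$
F(x):=\int_1^x\frac{f(u)}{u\log u}\,du.
$$
Frullani's integral $\int_0^\infty(e^{-(s-z)t}-e^{-st})\,dt/t=\log\frac s{s-z}$ shows that for $\sigma>1$,
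$$
\exp\int_1^\infty x^{-s}dF(x)=Q(s):=\frac s{s-1}\cdot\frac s{s-r}\Big(\frac s{s-1/2}\Big)^m\prod_{\rho\in\SSS}\frac{s-\rho}s.
$$
The derivative $F'(x)$ is positive, bounded and asymptotic to $1/\log x$. Hence the points $q_j:=F^{-1}(j)$, $j\ge0$, are well defined, and $q_{j-1}\gg j$ for $j\ge1$.

\medskip\noindent{\bf The primes.} As in \cite{BV}, choose $p_j\in(q_{j-1},q_j]$ independently, according to the probability measure $dF$ on that interval. Let $\G$ be freely generated by primes with norms $p_1,p_2,\dots$, and let $\pip$ be their counting function. For every choice, $\pip(q_j)=F(q_j)$ and $|\pip-F|\le1$.

Proper prime powers contribute at most $\pip(\sqrt x)\log x$ to $\psi(x)$. Partial summation thus gives $\psi(x)=\int_1^xf(u)\,du/u+O(\sqrt x\log x)$, whence
\begin{equation}\label{eq:Delta}
\Delta(x)=-\sum_{\rho\in\SSS}\frac{x^\rho}\rho+O(x^r).
\end{equation}
Next, the function
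$$
\Phi(s):=s\int_1^\infty(\pip(x)-F(x))x^{-s-1}dx=\sum_{j\ge1}\big(p_j^{-s}-\EE p_j^{-s}\big)
$$
is analytic for $\sigma>0$. The second form follows by partial integration on each $[q_{j-1},q_j]$. The Euler product, which converges absolutely for $\sigma>1$, becomes
$$
\zeta(s)=Q(s)e^{P(s)}e^{\Phi(s)},\qquad P(s):=\sum_{j\ge1}\sum_{n\ge2}\frac{p_j^{-ns}}n.
$$
Here $P$ is analytic and bounded in each half-plane $\sigma\ge a>1/2$. So $\zeta$ continues to $\sigma>1/2$, where its zeros are exactly $\SSS$ and its only singularities are simple poles at $1$ and $r$. The residue $\kappa$ at $1$ is positive, since $\zeta(\sigma)>0$ for $\sigma>1$. By \eqref{eq:cont}, the pole at $r$ excludes Axiom A with any $\theta<r$.

\medskip\noindent{\bf The integers.} It remains to obtain Axiom A with $\theta=r$, and only here is randomness needed. Fix $a\in(1/2,r)$ and put $d:=r-a$. For $\sigma\ge a$, the variables $X_j:=\Re(p_j^{-s}-\EE p_j^{-s})$ are independent, have mean zero, and satisfy $|X_j|\le c_j:=2q_{j-1}^{-a}$. Convexity gives the usual Hoeffding bound $\EE e^{X_j}\le\cosh c_j\le e^{c_j^2/2}$. By Fatou's lemma,
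$$
\EE\big|e^{\Phi(s)}\big|\le\exp\Big(2\sum_{j\ge1}q_{j-1}^{-2a}\Big)<\infty\qquad\text{for all $s$ with }\sigma\ge a.
$$
By Tonelli's theorem, we can therefore fix a choice of primes for which
\begin{equation}\label{eq:finite}
\int_{-\infty}^\infty\frac{|e^{\Phi(a+it)}|}{(1+|t|)^{1+d}}\,dt<\infty,\qquad
\int_1^\infty\frac1{t^2}\int_a^2|e^{\Phi(\sigma+it)}|\,d\sigma\,dt<\infty.
\end{equation}
Note that $\zeta(s)\ll|e^{\Phi(s)}|$ for $\sigma\ge a$, outside small discs about the two poles.

As in \cite{BV,Rev}, we use Perron's formula in the form
$$
\int_x^{x+1}\N(u)\,du=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\zeta(s)\,\frac{(x+1)^{s+1}-x^{s+1}}{s(s+1)}\,ds\qquad(x\ge1),
$$
and move the line to $\sigma=a$. By the second part of \eqref{eq:finite} and conjugate symmetry, the horizontal integrals tend to $0$ along a suitable sequence of heights $\pm T$, $T\to\infty$. The poles contribute $\kappa(x+1/2)+O(x^r)$. On the new line,
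$$
\frac{(x+1)^{s+1}-x^{s+1}}{s(s+1)}\ll\frac{x^a}{|s|}\min\Big(1,\frac x{|s|}\Big)\le\frac{x^r}{|s|^{1+d}},
$$
so by the first part of \eqref{eq:finite} the integral is $O(x^r)$. Since $\N$ is nondecreasing, it follows that $\N(x)=\kappa x+O(x^r)$. We have proved the following.

\begin{theorem}\label{th:constr}
For $r$ and $\SSS$ as above, there is an arithmetical semigroup which satisfies \eqref{eq:Delta}, satisfies Axiom A with $\theta=r$ and with no smaller $\theta$, and whose zeta function has exactly the zeros $\SSS$ in $\sigma>1/2$.
\end{theorem}

\section{Proof of Theorem \ref{th:sharp}}

Take $\A$ and $S$ from Lemma \ref{l:sine} with $\|S\|_\infty\le\pi/2+\ve/2$. Apply Theorem \ref{th:constr} to
$$
\SSS:=\{\beta_0\pm in\gamma_0:\ n\in\A\},
$$
which contains $\rho_0$. Replacing $1/(\beta_0\pm in\gamma_0)$ by $1/(\pm in\gamma_0)$ causes an error of at most $(n\gamma_0)^{-2}$, and $2\sum_{n\text{ odd}}n^{-2}<3$. Since $\gamma_0\ge12/\ve\ge12$, we get
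$$
\frac{|\rho_0|}{x^{\beta_0}}\Big|\sum_{\rho\in\SSS}\frac{x^\rho}\rho\Big|
\le(\gamma_0+1)\Big(\frac{|S(\gamma_0\log x)|}{\gamma_0}+\frac3{\gamma_0^2}\Big)
\le\|S\|_\infty+\frac{11}{2\gamma_0}\le\frac\pi2+\frac{23}{24}\ve.
$$
The error term in \eqref{eq:Delta} is $o(x^{\beta_0})$, because $r<\beta_0$. The theorem follows.\qed

\section{Concluding remarks}

The effective argument also covers a real zero. Section \ref{sec:lower} does not use $\gamma_0\ne0$ in bounding $|U_k|$ from below, and in Section \ref{sec:upper} one uses \eqref{eq:vnorm} alone in place of Lemma \ref{l:mean}. With the same $Y$ and $I$, this gives
$$
\sup_{x\in I}\frac{|\Delta(x)|}{x^{\beta_0}}\ge\frac1{\beta_0}\Big(1-\frac2Y-\frac1{\beta_0^2\log Y}\Big).
$$

The uniform exponential sum bounds of \cite{BV} give more information about $\N$ than our first moment estimate does. In \cite{Rev,BDR} they lead to an expansion with error $O(\sqrt x\exp(c\log^{2/3}x))$. Theorem \ref{th:sharp} asks only for an error $O(x^r)$ with a fixed $r>1/2$, which is why those bounds can be avoided.

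\begin{thebibliography}{99}

\bibitem{Bom} E. Bombieri, \emph{Le grand crible dans la th\'eorie analytique des nombres}, Ast\'erisque {\bf 18} (1974).

\bibitem{BDR} F. Broucke, G. Debruyne and Sz. Gy. R\'ev\'esz, Some examples of well-behaved Beurling number systems, arXiv:2309.01567.

\bibitem{BV} F. Broucke and J. Vindas, A new generalized prime random approximation procedure and some of its applications, arXiv:2102.08478.

\bibitem{Cas} J. W. S. Cassels, On the sums of powers of complex numbers, \emph{Acta Math. Acad. Sci. Hungar.} {\bf 7} (1956), 283--289.

\bibitem{DMV} H. G. Diamond, H. L. Montgomery and U. M. A. Vorhauer, Beurling primes with large oscillation, \emph{Math. Ann.} {\bf 334} (2006), 1--36.

\bibitem{Ing} A. E. Ingham, \emph{The Distribution of Prime Numbers}, Cambridge University Press, 1932.

\bibitem{IM} K. It\^o and H. P. McKean, \emph{Diffusion Processes and their Sample Paths}, Springer, 1965.

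\bibitem{Knopf} J. Knopfmacher, \emph{Abstract Analytic Number Theory}, North-Holland, 1975.

\bibitem{Lit} J. E. Littlewood, Mathematical notes (12): An inequality for a sum of cosines, \emph{J. London Math. Soc.} {\bf 12} (1937), 217--221.

\bibitem{Pintz} J. Pintz, On the remainder term of the prime number formula I. On a problem of Littlewood, \emph{Acta Arith.} {\bf 36} (1980), 341--365.

\bibitem{RevAA} Sz. Gy. R\'ev\'esz, Effective oscillation theorems for a general class of real-valued remainder terms, \emph{Acta Arith.} {\bf 49} (1988), 481--505.

\bibitem{RevMP} Sz. Gy. R\'ev\'esz, Distribution of Beurling primes and zeroes of the Beurling zeta function I, arXiv:2012.09045.

\bibitem{Rev} Sz. Gy. R\'ev\'esz, Oscillation of the remainder term in the prime number theorem of Beurling, ``caused by a given $\zeta$-zero'', arXiv:2202.01837.

\bibitem{SP} J.-C. Schlage-Puchta, Oscillations of the error term in the prime number theorem, arXiv:1912.00853.

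\bibitem{Tur} P. Tur\'an, On the remainder-term of the prime-number formula I, \emph{Acta Math. Acad. Sci. Hungar.} {\bf 1} (1950), 48--63.

\bibitem{Zhang} W.-B. Zhang, Beurling primes with RH and Beurling primes with large oscillation, \emph{Math. Ann.} {\bf 337} (2007), 671--704.

\end{thebibliography}

\end{document}
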